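# Holonomy algebras of pseudo-hyperkähler manifolds: a criterion in every signature and the classification in index 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient algebraic condition for a subalgebra of $\mathfrak{sp}(r,s)$ to be the holonomy algebra of a pseudo-Riemannian metric. We use it to classify the holonomy algebras of pseudo-hyperkähler manifolds of index 4, including the existence of metrics. The previously known list of candidates omits some holonomy algebras. It also contains Berger algebras that are not holonomy algebras. The exact obstruction is a system of linear inequalities for Kronecker indices.

## 1. Introduction

### Previous results

A subalgebra $\mathfrak g\subset\mathfrak{so}(4r,4s)$ is *weakly irreducible* if it preserves no proper nonzero nondegenerate subspace. It is a *Berger algebra* if it is spanned by the values of its algebraic curvature tensors. Holonomy algebras are Berger algebras, and Wu's theorem reduces their classification to the weakly irreducible case.

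The only irreducible holonomy algebra in $\mathfrak{sp}(r,s)$ is $\mathfrak{sp}(r,s)$ itself [Be]. Hyperkähler symmetric spaces were studied in [AC, KO]. For general manifolds of index 4, the best results I know are Bezvitnaya's lists of candidates in $\mathfrak{sp}(1,n+1)$, for $n\ge1$ in [B1] and for $n=0$ in [B2]. She left open whether the candidates occur, and in [B1] suggested that they do. The analogous realization problems have been solved for Lorentzian, Lorentz–Kähler and $G_2^*$ metrics [G1, G2, V].

### New results

Write $\mathbf i,\mathbf j,\mathbf k$ for the quaternion units and $\mathbb C=\mathbb R+\mathbb R\mathbf i$. Regard the right $\mathbb H$-module $E=\mathbb H^{r,s}$ as a complex vector space. For $\mathfrak g\subset\mathfrak{sp}(r,s)$, let $\mathfrak g^{(k)}$ be the $k$-th prolongation of $\mathfrak g_{\mathbb C}\subset\operatorname{End}_{\mathbb C}E$. It consists of the complex $k$-linear maps $B:E^k\to\mathfrak g_{\mathbb C}$ for which $B(v_1,\dots,v_k)v_{k+1}$ is totally symmetric.

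**Theorem A.** *For any subalgebra $\mathfrak g\subset\mathfrak{sp}(r,s)$ the following are equivalent.*

- **(a)** *$\mathfrak g$ is the holonomy algebra of a connected smooth pseudo-Riemannian manifold.*
- **(b)** *$\mathfrak g$ is the holonomy algebra of a real-analytic metric on a ball.*
- **(c)** *For some $N$ there are elements $B_{k,j}\in\mathfrak g^{(k)}$, with $2\le k\le N$ and $1\le j\le k-1$, whose values generate the Lie algebra $\mathfrak g_{\mathbb C}$.*

In other words, $\mathfrak g_{\mathbb C}$ must be generated by the Hessians of one quartic, two quintics, three sextics, and so on.

In index 4, write $\mathbb H^{1,n+1}=P\oplus E_0\oplus Q$, where $P$ and $Q$ are null copies of $\mathbb H$ and $E_0=\mathbb H^n$. The stabilizer $\mathfrak p$ of $P$ consists of the matrices
$$
(a,A,X,b)=\begin{pmatrix}-\bar a&-X^*&b\\0&A&X\\0&0&a\end{pmatrix},\qquad a\in\mathbb H,\ A\in\mathfrak{sp}(n),\ X\in\mathbb H^n,\ b\in\operatorname{Im}\mathbb H .
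$$
Let $\mathfrak z=\{(0,0,0,b)\}$. Take a subalgebra $\mathfrak g_0\subset\mathbb H\oplus\mathfrak{sp}(n)$, a real subspace $W\subset\mathbb H^n$, and a linear map $\psi:\mathfrak g_0\to W^\perp$ vanishing on $[\mathfrak g_0,\mathfrak g_0]$. Put
$$
\mathfrak g(\mathfrak g_0,W,\psi)=\{\xi+\psi(\xi):\xi\in\mathfrak g_0\}+W+\mathfrak z .
$$
Let $\mathfrak a$ be the projection of $\mathfrak g_0$ to $\mathbb H$. With $\mathbb H^n=\mathbb H^m\oplus\mathbb H^{n-m}$, $0\le m\le n$, we consider four types of data.

- **(H)** $\mathfrak a=\mathbb H$, $m=n$, $W=\mathbb H^n$.
- **(S)** $\mathfrak a=\operatorname{Im}\mathbb H$, $\mathfrak g_0\subset\{(a,\operatorname{diag}(A,a1_{n-m})):A\in\mathfrak{sp}(m)\}$, and $W=\mathbb H^m\oplus(\operatorname{Im}\mathbb H)^{n-m}$.
- **(C)** $\mathfrak a=\mathbb C$, $\mathfrak g_0\subset\mathbb C\oplus\mathfrak{sp}(m)$, $\psi=0$, and $W=\mathbb H^m\oplus W'$ with $W'\mathbf i=W'$ and $W'\oplus W'\mathbf j=\mathbb H^{n-m}$.
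- **(Z)** $\mathfrak a=0$, $\mathfrak g_0\subset\mathfrak{sp}(m)$, and $W=\mathbb H^m\oplus W'$ with $W'\subset\mathbb H^{n-m}$. The real subspace $L'=W'\oplus\psi(\mathfrak g_0)$ satisfies $L'\mathbb H=\mathbb H^{n-m}$.

A real subspace $L\subset\mathbb H^l$ defines a pencil of complex linear maps
$$
\operatorname{ev}_q:L_{\mathbb C}\to\mathbb H^l=\mathbb C^{2l},\qquad \operatorname{ev}_q(X)=Xq\quad(X\in L,\ q\in\mathbb H=\mathbb C^2).
$$
Suppose $L\mathbb H=\mathbb H^l$. By Kronecker's theorem [Ga, Ch. XII], the pencil is the direct sum of a pencil that is surjective for generic $q$ and of blocks
$$
\operatorname{Sym}^d\mathbb C^2\to\operatorname{Sym}^{d+1}\mathbb C^2,\qquad f\mapsto qf\qquad(d\ge0).
$$
Let $N_d(L)$ be the number of blocks of index $d$.

**Theorem B.** *Let $n\ge1$. Up to conjugation in $Sp(1,n+1)$, the weakly irreducible holonomy algebras in $\mathfrak{sp}(1,n+1)$ are exactly:*

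1. *$\mathfrak{sp}(1,n+1)$;*
2. *all algebras of types* (H), (S), (C);
3. *the algebras of type* (Z) *that satisfy*
$$
\sum_{d=0}^t(d+1)N_d(L')\le\frac{t(t-1)(2t+5)}6\qquad\text{for all }t\ge0. \tag{1}
$$

*The weakly irreducible Berger algebras are given by the same list, with* (1) *replaced by $N_0(L')=N_1(L')=0$.*

Different data may give conjugate algebras.

**Corollary C.**

1. *For $1\le n\le3$, every weakly irreducible Berger subalgebra of $\mathfrak{sp}(1,n+1)$ is a holonomy algebra. For every $n\ge4$, the list in* [B1] *contains a Berger algebra that is not a holonomy algebra.*
2. *In signature $(4,12)$ there is a weakly irreducible, non-irreducible holonomy algebra in $\mathfrak{sp}(1,3)$ that is not conjugate to any algebra listed in* [B1].
3. *All the pseudo-hyperkähler candidates in signature $(4,4)$ listed in* [B2] *are holonomy algebras.*

The existence proof uses the twistor gluing idea of [P, HKLR]. The related description of analytic pseudo-hyperkähler metrics by free prepotentials is due to Galperin, Ivanov, Ogievetsky and Sokatchev and to Devchand and Spiro; see [DS]. What is added here is the exact determination of the holonomy, and a converse valid for smooth metrics. Real subspaces of quaternionic vector spaces were classified in [DR].

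## 2. Preliminaries

Put $Jv=v\mathbf j$. The Hermitian form of $E$ can be written $h_0+\mathbf j\omega$ with $h_0,\omega$ complex-valued. Then $\omega$ is a complex symplectic form, and
$$
\omega(Jv,Jw)=\overline{\omega(v,w)},\qquad\langle v,w\rangle=\operatorname{Re}\omega(v,Jw).
$$
The algebra $\mathfrak{sp}(r,s)$ is the real form of $\mathfrak{sp}(E,\omega)$ commuting with $J$. An element $B\in\mathfrak g^{(k)}$ is determined by the totally symmetric form
$$
f_B(v_1,\dots,v_{k+2})=\omega(B(v_1,\dots,v_k)v_{k+1},v_{k+2}).
$$

The complexification of the real representation $E$ is $E\otimes H$, where $H=\mathbb C^2$ is a trivial module with area form $\epsilon$. The next lemma is standard; compare [Sa, AC].

**Lemma 1.** *The complexified curvature tensors of type $\mathfrak g$ are the tensors $R(v\otimes h,w\otimes h')=\epsilon(h,h')B(v,w)$ with $B\in\mathfrak g^{(2)}$.*

*Proof.* Apply the Bianchi identity to $v\otimes h$, $w\otimes h$, $z\otimes h'$, with $h,h'$ independent. The $h'$-component gives $R(v\otimes h,w\otimes h)=0$, so $R=\epsilon\otimes B$ with $B$ symmetric. The $h$-component gives $B(w,z)v=B(z,v)w$. The converse holds because the cyclic sum of $\epsilon(h,h')h''$ vanishes. ∎

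Let $\mathfrak v_k\subset\mathfrak g_{\mathbb C}$ be the span of the values of all elements of $\mathfrak g^{(k)}$. Thus $\mathfrak g$ is a Berger algebra exactly when $\mathfrak v_2=\mathfrak g_{\mathbb C}$. The spaces $\mathfrak v_k$ decrease, so they stabilize at a space $\mathfrak v_\infty$.

**Lemma 2.** *Condition* (c) *holds if $\mathfrak g_{\mathbb C}$ is generated by $\mathfrak v_\infty$ together with the values of a family $B_{k,j}$ indexed as in* (c). *In particular, it holds if $\mathfrak v_\infty=\mathfrak g_{\mathbb C}$.*

*Proof.* If the span of the values of the family does not contain $\mathfrak v_\infty$, some element of $\mathfrak g^{(N+1)}$ has a value outside that span. Add it to the family, take the other new elements to be zero, and repeat. The process stops because $\dim\mathfrak g<\infty$. ∎

## 3. Proof of Theorem A: (a) implies (c)

Pass to the universal cover. Let $\mathcal P$ be the holonomy bundle through a frame $o$ in which the holonomy algebra is $\mathfrak g$. By Lemma 1, the curvature is a function $B:\mathcal P\to\mathfrak g^{(2)}$. For $y\in E\otimes H$, let $D_y$ be the standard horizontal vector field, and put
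$$
R_k(y_1,\dots,y_k;v,w)=(D_{y_1}\cdots D_{y_k}B)(v,w).
$$

The second Bianchi identity says that $(D_{u\otimes h}B)(v,w)$ is symmetric in $u,v,w$. Also $[D_{u\otimes h},D_{u'\otimes h}]=0$, since the curvature vanishes on this pair. Hence
$$
F_k(h)(u_1,\dots,u_k,v,w):=R_k(u_1\otimes h,\dots,u_k\otimes h;v,w)
$$
defines an element $F_k(h)\in\mathfrak g^{(k+2)}$. It is homogeneous of degree $k$ in $h\in\mathbb C^2$, so it has $k+1$ coefficients. This is the number that (c) allows in $\mathfrak g^{(k+2)}$.

Choose $N\geq 2$ with $\mathfrak v_N=\mathfrak v_\infty$. Let $\mathfrak k$ be the subalgebra generated by $\mathfrak v_\infty$ and the values of the coefficients of $F_0,\dots,F_{N-1}$ at $o$. By Lemma 2 it suffices to show that $\mathfrak k=\mathfrak g_{\mathbb C}$.

Let a bar denote reduction of values modulo $\mathfrak k$, and fix auxiliary norms. We claim that on each compact subset of $\mathcal P$,
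$$
|\bar R_k|\le C\Big(|\bar F_k|+\sum_{l\le k-2}|\bar R_l|\Big). \tag{2}
$$

By the Ricci identity and the Leibniz rule, exchanging two adjacent arguments $y$ changes $R_k$ by a sum of terms of the forms
$$
[R_i(\cdots),R_l(\cdots)]\quad\text{and}\quad R_l(\dots,R_i(\cdots)z,\dots),\qquad i+l=k-2 .
$$
Since $\mathfrak k$ is a subalgebra, these terms are bounded modulo $\mathfrak k$ by $C\sum_{l\le k-2}|\bar R_l|$.

Now consider tensors $t(y_1,\dots,y_{k-1},u\otimes h;v,w)$ that are symmetric in $u,v,w$. If such a tensor is also symmetric in its first $k$ arguments, it is symmetric in all its $E$-factors, and therefore in its $H$-factors. It is then determined by its restriction to $h_1=\dots=h_k$. So the linear map sending $t$ to this restriction and to its changes under adjacent exchanges is injective. This proves (2).

By (2) and induction, $\bar R_0,\dots,\bar R_{N-1}$ vanish at $o$. Moreover $\bar F_N=0$ everywhere, because $F_N$ has values in $\mathfrak v_{N+2}\subset\mathfrak k$. Along a horizontal curve from $o$, the vector $Y=(\bar R_0,\dots,\bar R_{N-1})$ therefore satisfies $|\dot Y|\le C|Y|$ and $Y(0)=0$. Gronwall's inequality gives $Y=0$.

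Every point of $\mathcal P$ is reached by such a curve, so $B$ has values in $\mathfrak k$ everywhere. The Ambrose–Singer theorem gives $\mathfrak k=\mathfrak g_{\mathbb C}$. ∎

## 4. Proof of Theorem A: (c) implies (b)

Let $\mathcal A$ be the Banach algebra of absolutely convergent Laurent series on $|\zeta|=1$. A subscript, as in $\mathcal A_{\ge0}$, restricts the powers of $\zeta$. On $\mathcal A\otimes E$ define the antilinear involution
$$
(\tau u)(\zeta)=\zeta\,Ju(-\zeta).
$$
It sends $\zeta^lv$ to $(-1)^l\zeta^{1-l}Jv$, so it exchanges $\mathcal A_{\ge0}\otimes E$ and $\mathcal A_{\le1}\otimes E$. Conjugation by $\tau$ sends the operator $\zeta^l\xi$ to $(-\zeta)^{-l}J\xi J^{-1}$.

A family $(B_{k,j})$ defines a polynomial vector field on $\mathcal A\otimes E$:
$$
V(u)=\sum_{k,j}\frac{\zeta^{-j}}{k+1}B_{k,j}(u,\dots,u)u,\qquad DV(u)=\sum_{k,j}\zeta^{-j}B_{k,j}(u,\dots,u)\in\mathcal A\otimes\mathfrak g_{\mathbb C}.
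$$
The map $V\mapsto-\tau V\tau$ is an antilinear involution of the finite-dimensional space of these fields. It exchanges the terms $(k,j)$ and $(k,k-j)$. Its fixed set is Zariski dense, and the generating condition in (c) is Zariski open. We may therefore assume $\tau V\tau=-V$.

### Step 1: a coframe

Since $V=O(|u|^3)$, its flow $\Phi_t$ is defined and holomorphic near $0$ for $|t|\le 2$. It acts pointwise in $\zeta$, and $\tau\Phi_t\tau=\Phi_{-t}$.

Let $x=x_0+\zeta x_1$ with $x_0,x_1\in E$ small. There is a unique small $u=u(x)$, holomorphic in $x$, whose coefficients at $\zeta^0,\zeta^1$ are $x_0,x_1$ and for which
$$
u_+:=\Phi_{-1/2}(u)\in\mathcal A_{\ge0}\otimes E,\qquad u_-:=\Phi_{1/2}(u)\in\mathcal A_{\le1}\otimes E .
$$
This is the inverse function theorem for $u\mapsto(\Phi_{-1/2}u)_{<0}+u_0+\zeta u_1+(\Phi_{1/2}u)_{>1}$, whose derivative at $0$ is the identity.

Put $\gamma=D\Phi_1(u_+)$, so that $du_-=\gamma\,du_+$. The loop $\gamma$ is the time-one solution of a linear differential equation with small coefficients in $\mathcal A\otimes\mathfrak g_{\mathbb C}$. Hence $\log\gamma\in\mathcal A\otimes\mathfrak g_{\mathbb C}$. The inverse function theorem gives a unique small factorization
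$$
\gamma=g_-g_+^{-1},\qquad g_\pm=e^{\xi_\pm},\qquad\xi_+\in\mathcal A_{\ge0}\otimes\mathfrak g_{\mathbb C},\quad\xi_-\in\mathcal A_{\le0}\otimes\mathfrak g_{\mathbb C},
$$
in which $\xi_+$ and $\xi_-$ have opposite constant terms. The form
$$
\theta=g_+^{-1}du_+=g_-^{-1}du_-
$$
has coefficients in $\mathcal A_{\ge0}\cap\mathcal A_{\le1}$, so $\theta=\theta_0+\zeta\theta_1$. At the origin $\theta_l=dx_l$. Thus $(\theta_0,\theta_1)$ is a holomorphic coframe near $0\in E\oplus E$.

### Step 2: a torsion-free connection

Let $e_0v,e_1v$ ($v\in E$) be the dual frame. For each $\zeta$, the vectors $Z_v=e_1v-\zeta e_0v$ form the kernel of $\theta$. Put $\alpha_\pm=g_\pm^{-1}dg_\pm$. Then
$$
d\theta+\alpha_\pm\wedge\theta=0,\qquad d\gamma=g_-(\alpha_--\alpha_+)g_+^{-1}.
$$
For fixed $\zeta$, the value $\gamma(\zeta)$ is a function of $u_+(\zeta)$. Hence $d\gamma(Z_v)=0$, and $\alpha_+(Z_v)=\alpha_-(Z_v)$ has coefficients in $\mathcal A_{\ge0}\cap\mathcal A_{\le1}$. So there is a unique $\mathfrak g_{\mathbb C}$-valued one-form $\Gamma$, independent of $\zeta$, with
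$$
\Gamma(Z_v)=\alpha_\pm(Z_v). \tag{3}
$$

It follows that $\alpha_\pm-\Gamma=\beta_\pm\circ\theta$, where
$$
\beta_+(v)=(\alpha_+-\Gamma)(e_0v),\qquad\beta_-(v)=\zeta^{-1}(\alpha_--\Gamma)(e_1v).
$$
These have coefficients in $\mathcal A_{\ge0}$ and $\mathcal A_{\le-1}$ respectively. Now $d\theta+\Gamma\wedge\theta=-\beta_\pm(\theta)\wedge\theta$. Evaluating on $e_0v,e_0w$ gives
$$
\beta_+(v)w-\beta_+(w)v=\beta_-(v)w-\beta_-(w)v .
$$
The two sides involve disjoint powers of $\zeta$, so both vanish. Therefore
$$
d\theta_0+\Gamma\wedge\theta_0=0,\qquad d\theta_1+\Gamma\wedge\theta_1=0. \tag{4}
$$

### Step 3: the real slice

Let $M$ be a small ball in $\{\tau x=x\}=\{x_1=Jx_0\}$. On $M$, uniqueness of $u$ gives $u_-=\tau u_+$. Hence $\tau\gamma\tau=D\Phi_{-1}(u_-)=\gamma^{-1}$. Uniqueness of the factorization gives $g_-=\tau g_+\tau$. So $\tau\theta=\theta$ on $TM$, that is, $\theta_1=J\theta_0$.

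The form $\theta_0:TM\to E$ is a real coframe. Give $M$ the analytic metric $\langle\theta_0,\theta_0\rangle$. On $TM$ write $\Gamma=\Gamma_1+\sqrt{-1}\,\Gamma_2$, with $\Gamma_1,\Gamma_2$ taking values in $\mathfrak g$. Equations (4) become
$$
d\theta_0+\Gamma_1\wedge\theta_0=0,\qquad\Gamma_2\wedge\theta_0=0 .
$$
By uniqueness of the Levi-Civita connection, $\Gamma_2=0$ and $\Gamma$ is the Levi-Civita form. Its holonomy algebra $\mathfrak l$ at the origin is therefore contained in $\mathfrak g$.

### Step 4: the holonomy is all of $\mathfrak g$

We show by induction on $k$ that each $B_{k,j}$ has values in $\mathfrak l_{\mathbb C}$. Let $V'$ be obtained from $V$ by keeping only the terms $B_{k',j}$ with $k'<k$, and mark the objects built from $V'$ with primes. By induction, their construction can be carried out with $\mathfrak l$ in place of $\mathfrak g$. So $\Gamma'$ has values in $\mathfrak l_{\mathbb C}$.

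Write $O(l)$ for $O(|x|^l)$, and put
$$
c=\sum_j\zeta^{-j}B_{k,j}(x,\dots,x)=\sum_lc_l\zeta^l .
$$
Then $u_+-u_+'=O(k+1)$ and $\gamma-\gamma'=c+O(k+1)$. Consequently $\theta-\theta'=O(k)$ and
$$
\xi_+-\xi_+'=-\tfrac12c_0-\sum_{l>0}c_l\zeta^l+O(k+1).
$$

Let $\partial_{0,v}$ and $\partial_{1,v}$ be the derivatives in $x_0$ and $x_1$ in the direction $v$. We have $\partial_{1,v}c_l=\partial_{0,v}c_{l-1}$. So (3) gives
$$
(\Gamma-\Gamma')(\partial_{0,v})=\tfrac12\partial_{0,v}c_0+O(k),\qquad(\Gamma-\Gamma')(\partial_{1,v})=-\tfrac12\partial_{1,v}c_0+O(k).
$$
The curvature forms therefore satisfy
$$
(\Omega-\Omega')(\partial_{0,v},\partial_{1,w})=-\partial_{0,v}\partial_{1,w}c_0+O(k-1).
$$

Apply $k-2$ operators $\partial+\operatorname{ad}\Gamma(\partial)$, with $\partial$ a coordinate derivative, to $\Omega(\partial_{0,v},\partial_{1,w})$, and evaluate at $0$. The result lies in $\mathfrak l_{\mathbb C}$, because the holonomy algebra contains the infinitesimal holonomy algebra. The corresponding primed expression also lies in $\mathfrak l_{\mathbb C}$. Their difference is the corresponding $k$-th derivative of $-c_0$.

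Thus every $k$-th derivative of $c_0$ involving both $x_0$ and $x_1$ lies in $\mathfrak l_{\mathbb C}$. Since
$$
c_0=\sum_{j=1}^{k-1}\binom kjB_{k,j}(\underbrace{x_0,\dots,x_0}_{k-j},\underbrace{x_1,\dots,x_1}_{j}),
$$
all values of all $B_{k,j}$ lie in $\mathfrak l_{\mathbb C}$. This completes the induction, and (c) gives $\mathfrak l=\mathfrak g$.

The implication (b)⇒(a) is trivial, so Theorem A is proved. ∎

## 5. Berger algebras in index 4

**Proposition 3.** *Let $n\ge1$. Every proper weakly irreducible Berger subalgebra $\mathfrak g\subset\mathfrak{sp}(1,n+1)$ is conjugate to an algebra of type* (H), (S), (C) *or* (Z).

We use two classical theorems.

- An irreducible complex linear Lie algebra with nonzero second prolongation is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{csp}$ or $\mathfrak{sp}$ in its standard representation (Cartan; see [KN]).
- If $M$ is a finite-dimensional semisimple module without nonzero invariants over a reductive Lie algebra $\mathfrak r$, then $H^1(\mathfrak r,M)=0$ [HS].

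### Step 1: reduction to $\mathfrak p$

Suppose $\mathfrak g$ preserves no proper nonzero quaternionic subspace. Let $F\subset E$ be an irreducible complex submodule. By Cartan's theorem $F\ne E$, so $E=F\oplus JF$. Since $\mathfrak g\neq0$, we have $\mathfrak g_{\mathbb C}F=F$.

For $B\in\mathfrak g^{(2)}$, $z\in F$ and $z'\in JF$, we have $B(v,z)z'=B(v,z')z\in F\cap JF=0$. Hence $\omega(B(v,w)z,z')=0$, and the Berger property gives $\omega(F,JF)=0$. Then $F$ is a totally null real subspace of dimension $2n+4>4$, which is impossible.

So $\mathfrak g$ preserves a proper nonzero quaternionic subspace. This subspace is degenerate, and its radical is a null quaternionic line. We may assume $\mathfrak g\subset\mathfrak p$.

### Step 2: the data

We have $\mathfrak p/\mathfrak z=(\mathbb H\oplus\mathfrak{sp}(n))\ltimes\mathbb H^n$, with action
$$
(a,A)\cdot X=AX-Xa .
$$
Let $\mathfrak g_0$, $\mathfrak a$, $\mathfrak h$ be the projections of $\mathfrak g$ to $\mathbb H\oplus\mathfrak{sp}(n)$, $\mathbb H$, $\mathfrak{sp}(n)$. Put
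$$
\mathfrak h_0=\mathfrak g_0\cap\mathfrak{sp}(n),\qquad W=(\mathfrak g+\mathfrak z)\cap\mathbb H^n,\qquad U=W^\perp,\qquad S=U\mathbb H .
$$

The algebra $\mathfrak g_0$ is reductive, and it acts on $\mathbb H^n$ by skew maps plus scalars. So the action is semisimple, $U$ is $\mathfrak g_0$-invariant, and $S$ is $\mathfrak h$-invariant. Modulo $W+\mathfrak z$, the algebra $\mathfrak g$ is the graph of a cocycle $\psi:\mathfrak g_0\to U$. After conjugating by an element of $\exp U$, we may assume that $\psi$ takes values in the $\mathfrak g_0$-invariants. It then vanishes on $[\mathfrak g_0,\mathfrak g_0]$.

Put $L=W+\psi(\mathfrak g_0)$. The complement of $L\mathbb H$ in $E_0$ is nondegenerate and $\mathfrak g$-invariant. Hence
$$
L\mathbb H=\mathbb H^n. \tag{5}
$$

Let $(\mathbf i_1,\mathbf i_2,\mathbf i_3)=(\mathbf i,\mathbf j,\mathbf k)$ and $I_\beta X=-X\mathbf i_\beta$, so that $I_1I_2=I_3$. The orthogonal projection $\Pi$ onto $U$ has a unique expression
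$$
\Pi=\Pi_0+\sum_\beta T_\beta I_\beta
$$
with $\mathbb H$-linear coefficients. Since $\Pi$ is self-adjoint, $T_\beta\in\mathfrak{sp}(n)$. The operator $\Pi_0$ is the average of the projections onto $U,U\mathbf i,U\mathbf j,U\mathbf k$, so it is positive definite on $S$. All these operators preserve $S$ and vanish on $S^\perp$.

Write $T(b)=\sum b_\beta T_\beta$ for $b\in\operatorname{Im}\mathbb H$. Since $\Pi$ commutes with $\mathfrak g_0$, comparison of coefficients gives
$$
[A,\Pi_0]=0,\qquad[A,T(b)]=T([a,b])\qquad\text{for }(a,A)\in\mathfrak g_0. \tag{6}
$$

### Step 3: curvature identities

Below, $p\in P$, $x,y\in E_0$, $q,q',q''\in Q$ and $v\in E$. An element $\xi\in\mathfrak{sp}(E)$ lies in $\mathfrak p_{\mathbb C}$ exactly when the form $\omega(\xi\cdot,\cdot)$ vanishes on $P\times(P\oplus E_0)$. Its components $\xi^a,\xi^A,\xi^X,\xi^b$ correspond to the restrictions of this form to $Q\times P$, $E_0\times E_0$, $Q\times E_0$, $Q\times Q$. In particular $\xi^a\in\operatorname{End}Q$ and $\xi^X\in\operatorname{Hom}(Q,E_0)$.

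For $B\in\mathfrak g^{(2)}$, the symmetry of $f_B$ gives
$$
B(v,p)\in\mathfrak z_{\mathbb C},\qquad B^a(v,x)=0,\qquad B^X(v,x)q=B^A(v,q)x. \tag{7}
$$
So $B^A(v,x)\in(\mathfrak h_0)_{\mathbb C}$.

Suppose $T\in\mathfrak{sp}(n)$ commutes with $\mathfrak h_0$. In the cubic form $f_B(v,\cdot,\cdot,\cdot)$ on $E_0$, moving $T$ from one slot to another changes the sign. As there are three slots, this forces
$$
TB^A(v,x)=0. \tag{8}
$$
We draw two consequences.

*First, $B^A(v,x)$ annihilates $S$.* Let $E_1$ be the span of all vectors $B^A(v,x)y$. It is a quaternionic subspace of $\mathfrak h_0E_0$, so it is orthogonal to $\psi(\mathfrak g_0)$. By (6) and (8), $T_\beta E_1=0$. Thus $\Pi E_1=\Pi_0E_1$ is a quaternionic subspace orthogonal to $L$, and it vanishes by (5). Hence $E_1\perp S$. Since $B^A(v,x)\in\mathfrak{sp}(E_0)$ has image in $E_1$, it annihilates $S$.

*Second, $B^X(v,x)\in W_{\mathbb C}$.* By (8), $B^A(v,x)$ is trace-orthogonal to the centre of $\mathfrak h_0$. It therefore lies in $[\mathfrak h_0,\mathfrak h_0]_{\mathbb C}$, where $\psi$ vanishes.

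In the basis $q_1=1$, $q_2=\mathbf j$ of $Q$, the complexified scalar product on $\operatorname{Hom}(Q,E_0)$ is $\frac12(\omega(Xq_1,Yq_2)-\omega(Xq_2,Yq_1))$. Pairing $B^X(q,x)$ with $Y\in U$ and using (7), we obtain
$$
B^A(q,q_1)Yq_2=B^A(q,q_2)Yq_1 .
$$
Thus $B^A(q,q')Yq''$ is totally symmetric, as is $B^a(q,q')q''$.

The space $\mathfrak g^{(2)}$ is spanned by its *real* elements, those with $B(Jv,Jw)=JB(v,w)J^{-1}$. Let $\epsilon$ be the area form on $Q$ with $\epsilon(1,\mathbf j)=1$. For real $B$,
$$
(B^a,B^A)(q,q')=\sum_{\alpha=1}^3\epsilon(\mathbf i_\alpha q,q')\,(a_\alpha,A_\alpha),\qquad(a_\alpha,A_\alpha)\in\mathfrak g_0 .
$$
Since $\epsilon(u,q')q''-\epsilon(u,q'')q'=-\epsilon(q',q'')u$, the two symmetries become
$$
\sum_\alpha a_\alpha\mathbf i_\alpha=0,\qquad\Delta\Pi=0,\quad\text{where }\Delta=\sum_\alpha A_\alpha I_\alpha. \tag{9}
$$
As $B$ varies, the $a_\alpha$ span $\mathfrak a$ and the $A_\alpha|_S$ span $\mathfrak h|_S$.

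The first equation in (9) excludes $\dim\mathfrak a=1$. So, up to conjugation, $\mathfrak a$ is $0$, $\mathbb C$, $\operatorname{Im}\mathbb H$ or $\mathbb H$. Write $a_\alpha=a_{\alpha0}+\sum_\beta a_{\alpha\beta}\mathbf i_\beta$. The real part of the same equation gives $a_{11}+a_{22}+a_{33}=0$.

The operator $\Delta$ is self-adjoint, so $\Delta\Pi+\Pi\Delta=0$. The coefficient of $I_1$ in this equation is
$$
2A_1\Pi_0+[A_2,T_3]-[A_3,T_2]=0 .
$$
Using (6), the vanishing trace and cyclic permutations, we get
$$
A_\alpha\Pi_0=\sum_\beta a_{\beta\alpha}T_\beta. \tag{10}
$$

### Step 4: the cases

Choose an orthonormal basis with $S^\perp=\mathbb H^m$ and $S=\mathbb H^{n-m}$. Then $W=\mathbb H^m\oplus W'$, where $W'=W\cap S$.

**Case $\mathfrak a=0$.** By (10), $\mathfrak h|_S=0$. With (5), this gives data of type (Z).

**Case $\mathfrak a=\mathbb C$.** By (9), $a_1=0$ and $a_2=-a_3\mathbf i$. By (10), $A_2$ and $A_3$ vanish on $S$. For some $B$, one of $a_2,a_3$ is not real, and then (6) gives $T_2=T_3=0$. Now (10) gives $A_1|_S=0$ for every $B$. So $\mathfrak h|_S=0$ and $W'\mathbf i=W'$.

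An element $(1,A)\in\mathfrak g_0$ acts invertibly on $\mathbb H^n$, so $\psi=0$. By (5), $W'+W'\mathbf j=S$. The intersection $W'\cap W'\mathbf j$ is a quaternionic subspace of $U\mathbb H$ orthogonal to $U$, so it is zero. This is type (C).

**Case $\mathfrak a\supset\operatorname{Im}\mathbb H$.** If $S=0$, we have type (H) or type (S) with $m=n$. Assume $S\ne0$. We first note:

(†) No nonzero quaternionic subspace $U_0\subset U$ is annihilated by $\mathfrak h$.

Indeed, an element $(\mathbf i,A)\in\mathfrak g_0$ is skew, is invertible on $U_0$, and annihilates $\psi(\mathfrak g_0)$. So $U_0\perp L$, and (5) applies.

On $S$ put $K(b)=T(b)\Pi_0^{-1}$. By (6) and (10),
$$
[A,K(b)]=K([a,b]),\qquad\mathfrak h|_S\subset K(\operatorname{Im}\mathbb H).
$$
If $K=0$, then $U=S$ and $\mathfrak hS=0$, contrary to (†). The kernel of $K$ is an ideal of $\operatorname{Im}\mathbb H$, so $K$ is injective.

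For $\xi=(a,A)\in\mathfrak g_0$ write $A|_S=K(\mu(\xi))$. Then
$$
[a,\mu(\xi')]=\mu([\xi,\xi'])=-[a',\mu(\xi)] .
$$
Hence $\mu(\xi')=0$ when $a'$ is real, and $\mu$ induces an equivariant endomorphism of $\operatorname{Im}\mathbb H$. Thus $A|_S=\lambda K(\operatorname{Im}a)$ for a real constant $\lambda$. Equation (10) becomes
$$
\lambda a_{\alpha\beta}=a_{\beta\alpha}\qquad(1\le\alpha,\beta\le3). \tag{11}
$$
Some matrix $(a_{\alpha\beta})$ is nonzero, so $\lambda=\pm1$.

The map $\phi=\lambda K$ is a nonzero representation of $\mathfrak{sp}(1)$ on $S$. It commutes with $\Pi_0$, and on $S$
$$
\Pi=(1+\lambda C)\Pi_0,\qquad C=\sum_\beta\phi(\mathbf i_\beta)I_\beta .
$$
So $1+\lambda C$ is positive semidefinite, with image $U$.

Let $S_d$ be the isotypic component of $\phi$ of highest weight $d$. It is the quaternionic subspace on which $\sum\phi(\mathbf i_\beta)^2=-d(d+2)$. By the Clebsch–Gordan rule, the operators $\phi(\mathbf i_\beta)+I_\beta$ act on its complexification with highest weights $d+1$ and, if $d\ge1$, $d-1$. Comparing Casimir operators shows that $C$ has the respective eigenvalues $-d$ and $d+2$.

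Some $S_d$ with $d\ge1$ is nonzero. Positivity therefore forces $\lambda=1$, and then $S_d=0$ for $d>1$. Also $S_0\subset U$, so $S_0=0$ by (†). Thus, in a suitable orthonormal basis, $\phi(b)=b1_{n-m}$. Then $U=\operatorname{im}(1+C)=\mathbb R^{n-m}$.

Finally, (11) says that $(a_{\alpha\beta})$ is symmetric, so (9) gives $a_{\alpha0}=0$. Hence $\mathfrak a=\operatorname{Im}\mathbb H$. This is type (S).

### Step 5: $\mathfrak z\subset\mathfrak g$

We have shown that $\mathfrak g+\mathfrak z=\mathfrak g(\mathfrak g_0,W,\psi)$. For $X,Y\in W$, the bracket $[X,Y]=Y^*X-X^*Y$ lies in $\mathfrak g\cap\mathfrak z$. These brackets span $\mathfrak z$ if $m>0$ or the type is (S).

In the remaining cases $\mathfrak h=0$, $\psi=0$ and $W\ne0$. By (7), $B(v,x)\in(\mathfrak g\cap\mathfrak z)_{\mathbb C}$. The Berger property then gives a real $B$ for which the symmetric map $\sigma(q,q',q'')=B^X(q,q')q''$ is nonzero.

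Suppose $\mathfrak g\cap\mathfrak z\ne\mathfrak z$. For $b\in\mathfrak z$ we have $\omega(bq,Jq)=\mathbf i\langle b,q\mathbf i\bar q\rangle$. So we can choose $q\neq0$ such that this vanishes for all $b\in\mathfrak g\cap\mathfrak z$. Applying it to $B(q',x)$ gives $\sigma(q,Jq,\cdot)=0$. Hence $e=\sigma(q,q,q)$ is nonzero, and $\sigma(Jq,Jq,Jq)=Je$.

The elements $X=B^X(q,q)$ and $X'=B^X(Jq,Jq)$ of $W_{\mathbb C}$ then satisfy
$$
\omega([X,X']q,Jq)=\omega(e,Je)\ne0 .
$$
This contradicts the choice of $q$. Proposition 3 is proved. ∎

## 6. Proof of Theorem B

Let $\mathfrak g=\mathfrak g(\mathfrak g_0,W,\psi)$ be of one of the four types. It is a subalgebra, because $W$ is invariant and $\psi$ takes values in the invariants.

### Weak irreducibility

Let $E=V_1\oplus V_2$ be an invariant orthogonal decomposition. If $v\notin P^\perp$, then $\mathfrak zv$ is a three-dimensional subspace of $P$. So one summand, say $V_2$, lies in $P^\perp$, and then $P\subset V_1$.

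Let $x$ be the $E_0$-component of a vector of $V_2$. Since $WV_2\subset P\cap V_2=0$, we have $x\perp W\mathbb H$. In types (H), (S), (C), this gives $x=0$. In type (Z) it gives $\mathfrak g_0x=0$, so $\mathfrak gV_2\subset P\cap V_2=0$. Then $x\perp L'\mathbb H$ as well, and again $x=0$. Thus $V_2\subset P\cap V_2=0$.

### Constructing prolongations

For a real subspace $L\subset\mathbb H^l$, let $L^{(k)}$ be the space of $k$-linear maps $\sigma:Q^k\to L_{\mathbb C}$ for which $\sigma(q_1,\dots,q_k)q_{k+1}$ is totally symmetric. The definition applies to any pencil and respects direct sums. In a basis $e_1,e_2$ of $Q$, such a map is a sequence $X_0,\dots,X_k\in L_{\mathbb C}$ with
$$
X_je_2=X_{j+1}e_1\qquad(0\le j<k).
$$
This has two immediate consequences.

- **(P1)** If the pencil is generically surjective, the values of $L^{(k)}$ span $L_{\mathbb C}$ for every $k$. Indeed, choose $e_1$ with $\operatorname{ev}_{e_1}$ surjective; then every $X_0$ extends to a sequence.
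- **(P2)** On a block of index $d$, the prolongation consists of the maps $\sigma(q_1,\dots,q_k)=q_1\cdots q_kf$ with $f\in\operatorname{Sym}^{d-k}Q$. It is zero for $k>d$. Indeed, $X_0e_2^j=X_je_1^j$ for all $j$, so $e_1^k$ divides $X_0$.

The image of $\operatorname{ev}_q$ is $(L+Lq\mathbf iq^{-1})q$. So (P1) applies whenever $L+Lu=\mathbb H^l$ for some imaginary unit $u$. In particular, it applies to $W$ and to $\mathfrak a\subset\mathbb H$ in types (H), (S), (C).

**Lemma 4.** *Let $k\ge2$. Let $\Xi:\operatorname{Sym}^kQ\to\mathfrak g_{\mathbb C}$ be linear, with $\Xi^a\in\mathfrak a^{(k)}$ and $\Xi^X\in(\mathbb H^n)^{(k)}$. Then some $B\in\mathfrak g^{(k)}$ agrees with $\Xi$ on $Q$ modulo $\mathfrak z_{\mathbb C}$. Moreover, $\mathfrak z_{\mathbb C}\subset\mathfrak v_\infty$.*

*Proof.* Symmetric $(k+2)$-forms on $Q=E/P^\perp$ give elements of $\mathfrak z^{(k)}$, and their values span $\mathfrak z_{\mathbb C}$. This proves the last statement.

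Write $q^k$ for $k$ equal arguments. Define a symmetric form $f_B$ whose only nonzero components are
$$
f_B(q^{k+1},p)=\omega(\Xi^a(q^k)q,p),\qquad f_B(q^{k+1},x)=\omega(\Xi^X(q^k)q,x),
$$
$$
f_B(q^k,x,y)=\omega(\Xi^A(q^k)x,y).
$$
Modulo $\mathfrak z_{\mathbb C}$, the only nonzero components of $B$ are $B(q^k)=\Xi(q^k)$ and $B(q^{k-1},x)$. The latter is the element $q'\mapsto\Xi^A(q^{k-1},q')x$ of $\operatorname{Hom}(Q,E_0)$. We must check that it lies in $W_{\mathbb C}$.

Its $\mathbb H^m$-component does. The other coordinates vanish except in type (S). There the $\nu$-th coordinate, for $\nu>m$, is
$$
q'\mapsto\Xi^a(q^{k-1},q')x_\nu=\Xi^a(q^{k-1},x_\nu)q',
$$
where $x_\nu\in\mathbb H=Q$. This map belongs to $\mathfrak a_{\mathbb C}=(\operatorname{Im}\mathbb H)_{\mathbb C}$, as required. ∎

### Types (H), (S), (C)

Lemma 4 and (P1) give $W_{\mathbb C}\subset\mathfrak v_\infty$.

Next consider maps $\Xi_0:\operatorname{Sym}^kQ\to(\mathfrak g_0)_{\mathbb C}$ with $\Xi_0^a\in\mathfrak a^{(k)}$. They include lifts of all elements of $\mathfrak a^{(k)}$ and all maps into $(\mathfrak g_0\cap\mathfrak{sp}(n))_{\mathbb C}$. By (P1), their values span $(\mathfrak g_0)_{\mathbb C}$.

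To apply Lemma 4, we need $\Xi^X\in(\mathbb H^n)^{(k)}$ congruent to $\psi\circ\Xi_0$ modulo $W_{\mathbb C}$. If $\psi=0$, take $\Xi^X=0$. In type (S), the congruence prescribes the trace of each of the last $n-m$ coordinates of $\Xi^X$, viewed in $\operatorname{End}Q$. It can be solved because every homogeneous polynomial on $Q$ is the divergence of a homogeneous polynomial vector field.

Thus $\mathfrak v_\infty=\mathfrak g_{\mathbb C}$. By Lemma 2 and Theorem A, $\mathfrak g$ is a holonomy algebra.

### Type (Z)

Let $\pi:\mathfrak g\to L'$ be the $\mathbb H^{n-m}$-component of $X$. It is a homomorphism onto an abelian Lie algebra, with kernel $\ker\psi+\mathbb H^m+\mathfrak z$. Apply Lemma 4 to arbitrary maps into $(\ker\psi)_{\mathbb C}$ and to $(\mathbb H^m)^{(k)}$. This gives
$$
(\ker\pi)_{\mathbb C}\subset\mathfrak v_\infty .
$$

Let $B\in\mathfrak g^{(k)}$ and $y\in P\oplus E_0$. The vector $B(\dots,y)q=B(\dots,q)y$ has no $\mathbb H^{n-m}$-component. So $\pi\circ B$ depends only on the $Q$-components of its arguments, and it belongs to $L'^{(k)}$. Conversely, every element of $L'^{(k)}$ arises in this way: compose it with a linear section $L'\to\mathfrak g$ whose $X$-component is the identity, and apply Lemma 4.

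It follows that $\mathfrak g$ is a Berger algebra exactly when the values of $L'^{(2)}$ span $L'_{\mathbb C}$. By (P1) and (P2), this means $N_0(L')=N_1(L')=0$.

By Theorem A and Lemma 2, $\mathfrak g$ is a holonomy algebra exactly when the sum of the Kronecker blocks is spanned by the values of a finite family containing $k-1$ elements of its $k$-th prolongation for each $k\ge 2$. The generically surjective summand imposes no condition, since by (P1) its preimage under $\pi$ lies in $\mathfrak v_\infty$.

By (P2), this says that for large $N$ there is a morphism of vector bundles on $\mathbb{CP}^1$,
$$
\bigoplus_{k=2}^N\mathcal O(k)^{k-1}\longrightarrow\bigoplus_d\mathcal O(d)^{N_d(L')}, \tag{12}
$$
that is surjective on global sections.

For $\mathcal E=\bigoplus\mathcal O(a_i)$, put $h_t(\mathcal E)=\sum_{0\le a_i\le t}(a_i+1)$. The next lemma is a form of the weighted dominance criterion of Szántó and Szöllősi for Kronecker modules; see [SS]. We include a proof.

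**Lemma 5.** *Let $\mathcal F$ be a sum of line bundles of nonnegative degree. There is a morphism $\mathcal E\to\mathcal F$ surjective on global sections if and only if $h_t(\mathcal F)\le h_t(\mathcal E)$ for all $t\ge0$.*

*Proof.* Summands of degree greater than $t$ map trivially to summands of degree at most $t$. This proves necessity.

For sufficiency, use induction on the rank of $\mathcal F$. Write $\mathcal F=\mathcal O(b)\oplus\mathcal F'$ with $b$ minimal. Write $\mathcal E=\mathcal E'\oplus\mathcal E''$, with degrees at most $b$ in $\mathcal E'$ and greater than $b$ in $\mathcal E''$.

A monomial map $\mathcal O(a)\to\mathcal O(b)$, with $0\le a\le b$, can cover any $a+1$ consecutive monomials of degree $b$. Since $h^0(\mathcal E')\ge b+1$, there is a map $\varphi:\mathcal E'\to\mathcal O(b)$ that is surjective on sections, and hence surjective. Extend it by zero on $\mathcal E''$.

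Its kernel is $\mathcal K=\mathcal K'\oplus\mathcal E''$, where $\mathcal K'$ has degrees at most $b$ and $h^0(\mathcal K')=h^0(\mathcal E')-b-1$. For $t\ge b$ we get
$$
h_t(\mathcal K)=h_t(\mathcal E)-b-1\ge h_t(\mathcal F'),
$$
and for $t<b$ we have $h_t(\mathcal F')=0$. By induction there is a map $\chi:\mathcal K\to\mathcal F'$ surjective on sections. It extends to $\mathcal E$, because $\operatorname{Ext}^1(\mathcal O(b),\mathcal F')=0$. Then $(\varphi,\chi)$ is surjective on sections. ∎

Since $\sum_{k=2}^t(k-1)(k+1)=t(t-1)(2t+5)/6$, Lemma 5 shows that (12) exists exactly when (1) holds.

Finally, $\mathfrak{sp}(1,n+1)$ itself has $\mathfrak v_\infty=\mathfrak g_{\mathbb C}$, so it is a holonomy algebra. With Proposition 3, this proves Theorem B. ∎

## 7. Proof of Corollary C

Let
$$
\Lambda=\operatorname{span}_{\mathbb R}\{(1,0),\,(0,1),\,(\mathbf i,\mathbf j)\}\subset\mathbb H^2 .
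$$
This is the space $B(2)$ of [B1], written for right modules.

The first nonzero coordinate of a vector of $\Lambda$ lies in $\mathbb R+\mathbb R\mathbf i$, and the last nonzero coordinate lies in $\mathbb R+\mathbb R\mathbf j$. Hence
$$
\Lambda\cap\Lambda u=0\qquad\text{for every non-real }u\in\mathbb H. \tag{13}
$$
So $\operatorname{ev}_q:\mathbb C^3\to\mathbb C^4$ is injective for every $q\neq0$. A nonzero generically surjective pencil has a kernel for some $q\ne0$. Therefore the pencil of $\Lambda$ is a single block of index 2.

**Part 1.** We always have $\sum(d+2)N_d\le2n$. The right side of (1) equals $3$ for $t=2$ and is at least $11$ for $t\ge3$. So if $n\le3$ and $N_0=N_1=0$, then (1) holds.

For $n\ge4$, consider
$$
\mathfrak g=(\mathbb H^{n-4}\oplus\Lambda\oplus\Lambda)+\mathfrak z .
$$
It belongs to family II of [B1, Theorem 2]. It has $N_0=N_1=0$, so it is a Berger algebra. It has $N_2=2$, so (1) fails at $t=2$.

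**Part 2.** Let $L=\Lambda^\perp\subset\mathbb H^2$, which has dimension 5. By (13), $L+L\mathbf i=\mathbb H^2$, so all $N_d(L)$ vanish. By Theorem B, the 8-dimensional algebra $L+\mathfrak z\subset\mathfrak{sp}(1,3)$ is a weakly irreducible holonomy algebra.

It consists of nilpotent endomorphisms. For $n=2$, the algebras in [B1, Theorem 2] with this property have the form $L_1+\mathfrak z$. Here $L_1$ is of type $B(2)$ or is a sum of two of the spaces $\mathbb H$, $\operatorname{Im}\mathbb H$, $\mathbb C$. Dimension 5 forces $L_1=\operatorname{Im}\mathbb H\oplus\mathbb C$.

For these algebras, $P$ is the common kernel, and $\xi E+P=X\mathbb H+P$ for $\xi=(0,0,X,b)$. So the largest dimension in which $L$ meets a quaternionic line is invariant under real linear conjugation. For $L_1$ it equals 3. If $\Lambda^\perp$ met a line $\ell$ in dimension at least 3, then $\Lambda$ would meet the line $\ell^\perp$ in dimension at least 2, contrary to (13). So $L+\mathfrak z$ is not in the list.

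**Part 3.** By [B2, Theorems 1 and 2], the nonzero proper candidates in $\mathfrak{sp}(1,1)$ are
$$
\mathfrak a+\mathfrak z\quad(\mathfrak a=0,\mathbb C,\operatorname{Im}\mathbb H,\mathbb H),\qquad\mathfrak{sl}(2,\mathbb C),\qquad\mathbb C+\mathbb C\mathbf j,\qquad\mathbb C\mathbf j,
$$
where $\mathbb C\mathbf j\subset\mathfrak z$. For the first four, Lemma 4 and (P1) apply with $n=0$ and give $\mathfrak v_\infty=\mathfrak g_{\mathbb C}$.

The last three preserve a splitting $E=F\oplus JF$ into $\omega$-orthogonal symplectic planes. Their complexifications are $\mathfrak s\oplus\bar{\mathfrak s}$, where $\mathfrak s$ is $\mathfrak{sl}(F)$, a Borel subalgebra, or its nilradical. In suitable coordinates $z,w$ on $F$, these are spanned by the Hessians of, respectively, all forms of degree $k+2$, the forms $zw^{k+1}$ and $w^{k+2}$, and the form $w^{k+2}$. Again $\mathfrak v_\infty=\mathfrak g_{\mathbb C}$. Lemma 2 and Theorem A now show that all seven algebras occur. ∎
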